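\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fb}{\bar F}
\newcommand{\Gb}{\bar G}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Survival probabilities of autoregressive processes of any order with light or heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_N$ be the probability that an autoregressive process stays below zero up to time $N$. We determine $\log p_N$ up to constant factors for every order, every choice of coefficients and every symmetric unimodal innovation density satisfying a logarithmic tail bound. No power moment and no regularity of the tail are needed. This gives necessary and sufficient conditions for a positive limit, for superpolynomial decay and for exponential decay. In the region where Gaussian innovations lead to stretched exponential decay, we find a phase transition at an explicit Weibull exponent, and polynomial decay for power tails. We also prove an exponential upper bound for arbitrary, possibly discrete, innovations under an optimal moment condition.
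\end{abstract}

\section{Introduction}
Fix $p\ge1$ and real numbers $a_1,\dots,a_p$ with $a_p\neq0$. Given i.i.d.\ innovations $(Y_n)_{n\ge1}$, consider the AR($p$)-process
\[
X_n=a_1X_{n-1}+\dots+a_pX_{n-p}+Y_n\quad(n\ge1),\qquad X_n=0\quad(n\le0),
\]
and its survival probability $p_N:=\PP(X_1\le0,\dots,X_N\le0)$.

Baumgarten \cite{B} asked when $p_N$ has a positive limit, when it is of polynomial order, and when it decays faster than every polynomial. For $p=2$ he divided the coefficient plane into three corresponding regions $C$, $P$ and $E$, and obtained a full classification for Gaussian innovations \cite[Theorem 1.4]{B}. For other laws, his bound on the whole of $E$ is $\exp(-cN/\log N)$. It requires a stretched exponential moment and a characteristic function vanishing at infinity \cite[Theorem 1.2]{B}.

The closest later work is that of Dembo, Ding and Yan \cite{DDY}, who classified Gaussian processes of every order. They found two regimes that are absent for $p\le2$, one of which has stretched exponential decay. Outside the Gaussian case, the results known to us concern special coefficients. For AR(1)-processes we refer to \cite{NK,HKW}, to \cite{DHKW} for logarithmic tails and to \cite{MS} for stable laws. Integrated random walks are treated in \cite{AD,DDG,DW}. Aurzada, Mukherjee and Zeitouni \cite{AMZ} identify the exponential rate for innovations with a density when all $a_k\le0$, and when $\sum|a_k|<1$ and the density decays exponentially.

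Here we answer Baumgarten's question for all coefficients and a class of laws that contains the Gaussian, uniform, Laplace, Student and symmetric stable distributions, as well as laws with very irregular tails or without any power moment. The Gaussian classification turns out to be universal in four of six cases. In the other two we determine how the answer depends on the law.

We write $f\precsim g$ if $\limsup f/g<\infty$, and $f\asymp g$ if $f\precsim g\precsim f$. The letters $c,C$ denote positive constants that may change from line to line. After the statement of the results, Section~\ref{sec:prel} collects some tools. Section~\ref{sec:exp} contains the exponential bounds, Section~\ref{sec:unit} treats a dominant root at $1$, and Section~\ref{sec:pos} treats a dominant root larger than $1$ and completes the proofs.

\subsection{Main results}
Let $f_p(z):=z^p-\sum_{k=1}^pa_kz^{p-k}$. We use three characteristics of its roots:
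\begin{itemize}
\item $r$ is the largest modulus of a root;
\item $M$ is the largest multiplicity of a root of modulus $r$;
\item $m\in\{0,\dots,M\}$ is the multiplicity of the positive number $r$ as a root.
\end{itemize}
For $p=2$, the region $E$ of \cite{B} is given by ``$r<1$ or $m=0$''. Our first theorem extends \cite[Theorem 1.2]{B} to every order, removes the logarithm and the smoothness assumption, and needs only a one-sided moment.

\begin{thm}\label{thm:exp}
Let $r<1$ or $m=0$. If $\PP(Y_1>0)>0$ and $\EE[(Y_1^-)^\delta]<\infty$ for some $\delta>0$, then $p_N\precsim e^{-cN}$. If $f_p$ has no positive root, the moment condition is not needed.
\end{thm}

Whenever $f_p$ has a positive root, the function $t^\delta$ in the moment condition cannot be replaced by any nondecreasing function of size $t^{o(1)}$, see Example~\ref{ex:sharp}.

For the classification, put $\Fb(t):=\PP(|Y_1|>t)$ and assume the following.
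\begin{enumerate}
\item[(A)] $Y_1$ has an even density $\varphi$ that is nonincreasing on $(0,\infty)$, and $\Fb(t)\precsim(\log t)^{-\alpha}$ for some $\alpha>1$.
\end{enumerate}
The tail condition is the one used in \cite[Theorem 1.3]{B}. The law enters the result through two sequences. With $\log(1/0)=\infty$ and all minima taken over integers, the first is
\[
\Phi_N:=\min\Big\{N,\ \min_{1\le\ell\le N}\frac N\ell\log\frac1{\Fb(e^\ell)}\Big\}.
\]
For the second, define the scale $b_\ell$ of a sum of $\ell$ innovations by $\ell\,\EE[\min(1,Y_1^2/b_\ell^2)]=1/2$. Let
\[
\Lambda_\ell(y):=1\quad(0<y\le1),\qquad
\Lambda_\ell(y):=\log\frac{2y}{\ell\,\Fb(yb_\ell)}\quad(y>1),
\]
and
\[
\Psi_N:=\min_{1\le\ell\le N,\ k\ge1}\Big\{\frac N\ell+k\,\Lambda_\ell\Big(\frac{\ell^{M-1}}{kN^{m-1}}\Big)\Big\}.
\]

\begin{thm}\label{thm:main}
Assume {\rm(A)}. For every $p$ and all coefficients, as $N\to\infty$,
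\[
-\log p_N\asymp
\begin{cases}
N,& m=0,\\
\Phi_N,& r<1,\ m\ge1,\\
\Psi_N,& r=1,\ 1\le m<M,\\
\log N,& r=1,\ m=M,\\
\log N,& r>1,\ 1\le m<M,\\
1,& r>1,\ m=M.
\end{cases}
\]
\end{thm}

The two terms in $\Psi_N$ have the following meaning. The first is the cost of returning the oscillating part of $X$ to the origin once every $\ell$ steps. The second is the cost of $k$ pushes that move the non-oscillating part beyond the remaining oscillations. For Gaussian innovations, this balance was discovered in \cite{DDY}. A large innovation excites both parts, so for heavier tails a push consists of several large innovations whose oscillating effects cancel.

\begin{cor}\label{cor:tri}
Assume {\rm(A)}.
\begin{enumerate}
\item $\lim p_N>0$ if and only if $r>1$ and $m=M$. Otherwise $p_N\precsim N^{-c}$.
\item $p_N\precsim e^{-cN}$ for some $c>0$ if and only if either $m=0$, or $r<1$ and $\EE|Y_1|^\delta<\infty$ for some $\delta>0$.
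\item $p_N$ decays faster than every polynomial if and only if one of the following holds:
\begin{enumerate}
\item $m=0$;
\item $r<1$ and all moments of $\log^+|Y_1|$ are finite;
\item $r=1$, $m<M$ and all moments of $Y_1$ are finite.
\end{enumerate}
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:phase}
Assume {\rm(A)}, let $r=1$ and $1\le m<M$, and put $\beta_*:=2(M-m)/(2M-m)$. Then always $\log N\precsim-\log p_N\precsim N^{1-m/M}$, and
\[
-\log p_N\asymp
\begin{cases}
N^{1-m/M}&\text{if }-\log\Fb(t)\succsim t^{\beta_*},\\[1mm]
N^{\frac{\beta(2M-2m+1)}{2+\beta(2M-1)}}&\text{if }-\log\Fb(t)\asymp t^\beta,\ 0<\beta<\beta_*,\\[1mm]
\log N&\text{if }-\log\Fb(t)\asymp\log t.
\end{cases}
\]
\end{cor}

Even for Gaussian innovations, this sharpens the estimate $-\log p_N=N^{1-m/M+o(1)}$ of \cite[Theorem 1.1(c)]{DDY}. For example, if $f_3(z)=(z-1)(z+1)^2$, then $-\log p_N\asymp\sqrt N$ for Weibull exponents $\beta\ge2/3$ and $-\log p_N\asymp N^{3\beta/(2+3\beta)}$ for $\beta<2/3$. Student innovations give polynomial decay, however large the number of degrees of freedom.

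None of the three requirements in (A) can simply be omitted. For symmetry, consider a random walk with drift. For unimodality, see Example~\ref{ex:sharp}. Finally, if $p=1$, $a_1>1$ and $Y_1$ is symmetric with $\EE\log^+|Y_1|=\infty$, then the sums $\sum_{k\le n}a_1^{-k}Y_k$ are a.s.\ unbounded in both directions, so $p_N\to0$.

We stress that Theorem~\ref{thm:main} determines $\log p_N$ only up to constant factors. It does not recover the exact polynomial exponents known in special cases, such as those in \cite[Theorem 1.1]{B} and \cite[Theorem 1.1(d)]{DDY}.

\section{Preliminaries on autoregressive processes}\label{sec:prel}
We change signs and put $\xi_n:=-Y_n$, $U_n:=-X_n$ and $\Omega_N:=\{U_n\ge0,\ n\le N\}$, so that $p_N=\PP(\Omega_N)$. Let $s_1,\dots,s_p$ be the roots of $f_p$ and
\[
A(z):=1-\sum_{k=1}^pa_kz^k=\prod_{i=1}^p(1-s_iz).
\]
Then $U_n=\sum_{k=1}^nc_{n-k}\xi_k$, where $\sum_{n\ge0}c_nz^n=1/A(z)$, and $|c_n|\le C(n+1)^{M-1}r^n$. Consequently, if $\Delta_n=\sum_ka_k\Delta_{n-k}+\xi_n$ for $n>n_0$ and $|\Delta_n|\le\eps$ for $n_0-p<n\le n_0$, then
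\begin{equation}\label{eq:pert}
|\Delta_n|\le C(n-n_0)^{M-1}\Big(\eps r^{n-n_0}+\sum_{k=n_0+1}^nr^{n-k}|\xi_k|\Big),\qquad n>n_0.
\end{equation}

The next two lemmas are deterministic, and their constants depend only on the coefficients. Let $s_+$ be the largest positive root, with $s_+:=0$ if there is none, and let $S_n:=\xi_1+\dots+\xi_n$. The device of passing to a multiple with nonnegative coefficients was used for survival probabilities in \cite[Section 3]{DDY}; see also \cite[Section 3]{B} for $p=2$.

\begin{lemma}\label{lem:polya}
There are numbers $w_j\ge0$ with $w_0=1$ such that, on $\Omega_N$,
\[
0\le U_n\le W_n:=\sum_{k=1}^nw_{n-k}\xi_k,\qquad n\le N.
\]
For each $\rho>s_+$ we have $w_j\le C\rho^j$. If $s_+=0$, only finitely many $w_j$ are nonzero. If $m\ge1$, then $c(j+1)^{m-1}r^j\le w_j\le C(j+1)^{m-1}r^j$. If $m\ge1$ and $r=1$, then $W_n\le Cn^{m-1}\max_{k\le n}S_k^+$.
\end{lemma}
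\begin{proof}
Write $A=A_+A_0$ with $A_+(z):=\prod_{s_i>0}(1-s_iz)$. The polynomial $A_0$ is positive on $[0,\infty)$. By P\'olya's theorem \cite[Section 2.24]{HLP}, $(1+z)^hA_0(z)$ has nonnegative coefficients for some integer $h$. Define $\sum w_jz^j:=(1+z)^h/A_+(z)$. Then $\sum W_nz^n=(1+z)^hA_0(z)\sum U_nz^n$. Since $A_0(0)=1$, this gives $W_n\ge U_n$ on $\Omega_N$.

The first two properties of $(w_j)$ are clear. If $m\ge1$, then $\sum w_jz^j$ is the product of $(1-rz)^{-m}$ and a series that has nonnegative coefficients, has constant term $1$ and converges at $1/r$. This gives the two-sided bound. If also $r=1$, then $(w_j)$ is nondecreasing, and summation by parts yields $W_n\le w_{n-1}\max_{k\le n}S_k^+$.
\end{proof}

Fix a root $\lambda$ of modulus $r$ and multiplicity $M$. Fix also a smooth function $\psi\colon\R\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes outside $(-1,2)$. For integers $L\ge1$ and $j\ge0$, put
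\[
T_{j,L}:=\sum_{k\ge1}\psi(k/L-j)\lambda^{-k}\xi_k.
\]

\begin{lemma}\label{lem:test}
We have
\[
\Big|\sum_{k=1}^n\lambda^{-k}\xi_k\Big|\le C\max_{n-p<k\le n}r^{-k}|U_k|,\qquad
|T_{j,L}|\le CL^{1-M}\max_{n\le(j+2)L}r^{-n}|U_n|.
\]
\end{lemma}
\begin{proof}
The generating function of $\sum_{k\le n}\lambda^{n-k}\xi_k$ is that of $(U_n)$ multiplied by the polynomial $A(z)/(1-\lambda z)$. This proves the first bound. For the second, write $A(z)=\sum_i\tilde a_iz^i$. Then $\xi_k=\sum_i\tilde a_iU_{k-i}$, so
\[
T_{j,L}=\sum_{n\ge1}\lambda^{-n}U_n\sum_{i=0}^p\tilde a_i\lambda^{-i}\psi\big((n+i)/L-j\big).
\]
Since $A$ has a zero of order $M$ at $1/\lambda$, we have $\sum_i\tilde a_i\lambda^{-i}i^h=0$ for $0\le h<M$. By Taylor's formula, the inner sum is $O(L^{-M})$. It is nonzero for at most $3L+p$ values of $n$, all smaller than $(j+2)L$.
\end{proof}

For the rest of this section assume (A). By Khinchin's theorem \cite[Section V.9]{F}, we may write
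\[
\xi_k=Z_kV_k,
\]
where the $Z_k>0$ are i.i.d., the $V_k$ are uniform on $[-1,1]$, and all these variables are independent. Put $Z:=(Z_k)_{k\ge1}$, $\Gb(t):=\PP(Z_1>t)$, $R(I):=(\sum_{k\in I}Z_k^2)^{1/2}$ and $R_n:=R(\{1,\dots,n\})$. Since $v^2\min(1,z^2)\le\min(1,v^2z^2)\le\min(1,z^2)$ for $|v|\le1$, we have
\begin{equation}\label{eq:YZ}
\Fb(t)\le\Gb(t)\le2\Fb(t/2),\qquad \tfrac12\le\ell\,\EE[\min(1,Z_1^2/b_\ell^2)]\le\tfrac32.
\end{equation}

Given $Z$, the innovations have a symmetric log-concave law. We use the following standard facts.
\begin{enumerate}
\item[(L1)] Log-concavity is preserved by products, linear images and conditioning on convex sets \cite{P}. If $\mu$ is symmetric and log-concave and $K$ is symmetric and convex, then $\mu(K)\ge\mu(K+x)$ for all $x$ (Anderson's inequality).
\item[(L2)] For each $d$ there is $\kappa_d>0$ such that every log-concave density on $\R^d$ with mean zero and identity covariance is at most $1/\kappa_d$ everywhere, and at least $\kappa_d$ on the centered ball of radius $\kappa_d$ \cite[Section 5]{LV}.
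\end{enumerate}
Applying (L2) to a real or imaginary part, we obtain, for complex $\phi_k$ and $z$ and with an absolute constant,
\begin{equation}\label{eq:anti}
\PP\Big(\Big|z+\sum_k\phi_k\xi_k\Big|\le u\ \Big|\ Z\Big)\le Cu\Big(\sum_k|\phi_k|^2Z_k^2\Big)^{-1/2}.
\end{equation}
The next lemma replaces a regularity assumption on the tail.

\begin{lemma}\label{lem:dens}
For every $t>0$ there is $J\ge t$ with $J\varphi(J)\ge c\Fb(t)^2$.
\end{lemma}
\begin{proof}
Fix $t_0>0$ with $\varphi(t_0)>0$. For $t\le t_0$ take $J=t_0$. Let $t>t_0$ and $\pi:=\Fb(t)>0$. Since $\Fb(te^n)\le C/n$, there is $n\le C/\pi$ with $\Fb(te^n)\le\pi/2$. Hence some $J=te^i$, $0\le i<n$, satisfies $c\pi^2\le\PP(J<|Y_1|\le eJ)\le2eJ\varphi(J)$.
\end{proof}

\section{Exponential bounds}\label{sec:exp}
\subsection{Upper bounds}
We begin with arbitrary innovations. If $s_+<1$, a large innovation protects the process for a time proportional to its logarithm. For $p=1$, this picture underlies \cite{DHKW}.

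\begin{prop}\label{prop:cover}
Let $s_+<1$, $\PP(\xi_1<0)>0$ and $\PP(\xi_1>t)\precsim(\log t)^{-\alpha}$ for some $\alpha>1$. If $\phi\in(0,1]$ and $\PP(\xi_1>e^\ell)\le e^{-\phi\ell}$ for $\ell=1,\dots,N$, then $p_N\le Ce^{-c\phi N}$. The constants do not depend on $\phi$ or $N$.
\end{prop}
\begin{proof}
Choose $\rho\in(s_+,1)$, an integer $h\ge1$ with $\rho e^{1/h}<1$, and $\eta\in(0,1)$ with $\alpha(1-\eta)>1$. Put $\pi_j:=\PP(\xi_1>z_0e^{(j-1)/h})$, where $z_0\ge e$ is so large that $\sum_{j\ge1}\pi_j^{1-\eta}\le1/4$.

Call a time $n$ \emph{free} if $\xi_k\le z_0e^{(n-k)/h}$ for all $k\le n$. The number of times $n\le N$ that are not free is at most $\sum_{k\le N}\tau_k$, where $\tau_k:=\#\{0\le j<N:\xi_k>z_0e^{j/h}\}$. For $1\le j\le N$ we have $\PP(\tau_1\ge j)=\pi_j\le e^{-\phi j/h}$. With $\theta:=\eta\phi/h$, it follows that
\[
\EE e^{\theta\tau_1}\le1+\theta\sum_{j=1}^Ne^{\theta j}\pi_j\le1+\theta\sum_{j\ge1}\pi_j^{1-\eta}\le e^{\theta/4}.
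\]
So, except with probability $e^{-\theta N/4}$, at least $N/2$ times $n\le N$ are free.

Choose $\eps>0$ with $\PP(\xi_1<-\eps)>0$. If $n$ is free and $\xi_{n+1},\dots,\xi_{n+L}<-\eps$, then $W_{n+L}\le-\eps+Cz_0\rho^L$. This is negative for a large fixed $L$. Let $n_1$ be the first free time and $n_{i+1}$ the first free time that is at least $n_i+L$. These are stopping times. By Lemma~\ref{lem:polya}, the probability that $\Omega_N$ occurs with at least $N/2$ free times is therefore at most $(1-\PP(\xi_1<-\eps)^L)^{N/(2L)-2}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We may assume that $Y_1$ is not constant. If $s_+=0$, a run of negative $\xi_k$ of a fixed length makes $W$ negative, and the claim follows without moments. If $s_+<1$, then Proposition~\ref{prop:cover} applies with a fixed $\phi>0$, because $\PP(\xi_1>e^\ell)\le\min\{\PP(\xi_1\ge0),Ce^{-\delta\ell}\}$.

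In the remaining case $1\le s_+<r$. Choose $s_+<\rho<\rho_1<r$. Except with probability $Ce^{-cN}$, we have $\xi_k\le(\rho_1/\rho)^N$ for all $k\le N$. If $\Omega_N$ also occurs, Lemmas~\ref{lem:polya} and~\ref{lem:test} give
\begin{equation}\label{eq:small}
\Big|\sum_{k=1}^N\lambda^{-k}\xi_k\Big|\le C(\rho_1/r)^N.
\end{equation}
To bound the probability of \eqref{eq:small}, take disjoint compact intervals $I_0,I_1$ with $\PP(\xi_1\in I_i)\ge\pi>0$. We can generate the innovations as follows. Each index $k$ is marked with probability $2\pi$. At a marked index, a fair coin chooses between a sample conditioned on $I_0$ and a sample conditioned on $I_1$. At an unmarked index, $\xi_k$ is drawn from the remaining part of the law.

Let $\beta$ and $\beta'$ be the smallest and largest distance between a point of $I_0$ and a point of $I_1$. Fix $L$ with $\beta'\sum_{j\ge1}r^{-jL}\le\beta/2$. Let $K:=\lfloor\eps N\rfloor$, where $0<\eps\le1/L$ and $r^{-\eps L}>\rho_1/r$. Condition on everything except the coins at the marked indices among $L,2L,\dots,KL$. Two different outcomes of these coins give sums at distance at least $\beta r^{-KL}/2$, as one sees from the first index at which they differ. For large $N$, at most one outcome therefore satisfies \eqref{eq:small}. Averaging over the marks bounds the probability of \eqref{eq:small} by $(1-\pi)^K$.
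\end{proof}

\begin{example}\label{ex:sharp}
Let $s_+>0$, and let $g\ge1$ be nondecreasing with $\log g(t)=o(\log t)$. We construct a law with a bounded even density, $\EE g(|Y_1|)<\infty$ and $p_N=e^{-o(N)}$.

Write $zA(z)/(1-s_+z)=\sum_{k=1}^ph_kz^k$. The inputs $\xi_k=Jh_k$ for $k\le p$, followed by zeros, give $U_n=Js_+^{n-1}$. If $B$ is a large constant and $J=B^{2N}$, then $\Omega_N$ still holds after each input is changed by at most $B^N$. Let the law of $Y_1$ be the mixture of the uniform laws on $\pm B^{2n}h_k+[-1,1]$, for $n\ge1$ and $k\le p$, with weights proportional to $n^{-2}/g(1+B^{2n}\max_i|h_i|)=e^{-o(n)}$. Then
\[
p_N\ge e^{-o(N)}\,\PP(|Y_1|\le B^N)^N=e^{-o(N)}.
\]
Taking $g(t)=(1+\log^+t)^2$ and $f_2(z)=(z-\frac12)(z+2)$ shows that the first line of Theorem~\ref{thm:main} fails without unimodality.
\end{example}

From now on we assume (A).

\begin{prop}\label{prop:m0}
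If $m=0$, then $p_N\le e^{-cN}$, where $c$ depends only on the coefficients.
\end{prop}
\begin{proof}
Choose $s_+<\rho<\rho_1<r$ and condition on $Z$. Call $t$ a record if $\rho_1^{-t}Z_t\ge\rho_1^{-k}Z_k$ for all $k\le t$. Let $1=t_1<\dots<t_K$ be the records up to $N$, and put $t_{K+1}:=N+1$. We prove two bounds, one useful for small $K$ and one for large $K$.

For $n<t_{i+1}$ we have $Z_n\le Z_{t_i}\rho_1^{n-t_i}$, and hence $W_n\le CZ_{t_i}\rho_1^{n-t_i}$. By Lemmas~\ref{lem:polya} and~\ref{lem:test}, $\Omega_N$ implies
\[
\Big|\sum_{k<t_{i+1}}\lambda^{-k}\xi_k\Big|\le Cr^{-t_i}Z_{t_i}(\rho_1/r)^{t_{i+1}-t_i},\qquad i=1,\dots,K.
\]
By \eqref{eq:anti}, the $i$-th inequality has probability at most $C(\rho_1/r)^{t_{i+1}-t_i}$ given $(V_k)_{k<t_i}$. Thus $\PP(\Omega_N\mid Z)\le C^K(\rho_1/r)^N$.

Next let $t$ be a record. If $V_t\le-1/2$ and $V_k\le0$ for $\max(1,t-L)\le k<t$, then $W_t\le-Z_t/2+CZ_t(\rho/\rho_1)^L$. This is negative for a large fixed $L$. Using every $(L+1)$-th record, we get $\PP(\Omega_N\mid Z)\le(1-2^{-L-2})^{K/(L+1)}$.

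Multiply the $\eps$-th power of the first bound by the $(1-\eps)$-th power of the second. For small fixed $\eps$, this gives $\PP(\Omega_N\mid Z)\le(\rho_1/r)^{\eps N}$.
\end{proof}

\subsection{Lower bounds}
The following step-by-step argument is standard, cf.\ \cite[Lemma 3.1]{DDY} and \cite{AMZ}.

\begin{lemma}\label{lem:steer}
Let $u_n=0$ for $n\le0$ and let $u_n-\sum_ka_ku_{n-k}$ be bounded. There are $\eps,c>0$ such that $\PP(|U_n-\eps u_n|\le\eps\text{ for all }n\le n_0)\ge c^{n_0}$ for every $n_0$. In particular, $p_N\ge c^N$.
\end{lemma}
\begin{proof}
Given the inequalities before time $n$, the next one requires $\xi_n$ to lie in an interval of length $2\eps$ inside $[-C\eps,C\eps]$. For small $\eps$, the density is bounded below there. For the last claim, take $u_n=1$ for $n\ge1$.
\end{proof}

\begin{prop}\label{prop:stable}
If $r<1$ and $m\ge1$, then $-\log p_N\asymp\Phi_N$.
\end{prop}
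\begin{proof}
Distinguishing $\ell\le\sqrt N$ from $\ell>\sqrt N$ shows that $\Phi_N\succsim\log N$. Proposition~\ref{prop:cover} with $\phi=\Phi_N/N$ now gives $-\log p_N\succsim\Phi_N$.

By Lemma~\ref{lem:steer}, it remains to prove $-\log p_N\le CHN/\ell$ for $\ell_0\le\ell\le N$, where $\ell_0$ is a large constant and $H:=-\log\Fb(e^\ell)\ge\log\ell$ is finite. By Lemma~\ref{lem:dens}, choose $J\ge e^\ell$ with $J\varphi(J)\ge ce^{-2H}$. Fix $\eps>0$ with $r^\eps\ge e^{-1/4}$ and $2\eps(1+\sum|a_k|)\le1$. Put $L:=\lfloor\eps\ell\rfloor$ and $\eta:=\ell^{-M-1}$.

Divide time into periods of length $L$, and let $u_n:=\eps Jr^i$ if $n$ is the $i$-th time of its period. At the first $p$ times of each period we require $|U_n-u_n|\le\eta J$. At the other times we require $|\xi_n|\le\eta Jr^L$. Since $r$ is a root, \eqref{eq:pert} gives $|U_n-u_n|\le CL^M\eta Jr^i\le u_n$ throughout. Thus $0\le U_n\le2\eps J$.

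Consequently, each of the first $p$ requirements asks $\xi_n$ to lie in an interval of length $2\eta J$ inside $[-J,J]$. Moreover, $\eta Jr^L\ge e^{\ell/2}$ and $\Fb(e^{\ell/2})\le C/\ell$. Each period therefore has conditional probability at least $(2\eta J\varphi(J))^p(1-C/\ell)^L\ge e^{-CH}$. There are at most $CN/\ell$ periods.
\end{proof}

\section{Polynomial and intermediate order}\label{sec:unit}
Throughout this section $r=1$ and $m\ge1$. We first record some properties of $\Psi_N$ for $m<M$. Write $x=x(\ell):=\ell^{M-1}N^{1-m}$, so that
\begin{equation}\label{eq:x}
x\,(N/\ell)^{M-1}=N^{M-m}.
\end{equation}
Since $\ell\Fb(b_\ell)\le1/2$, the function $\Lambda_\ell$ is nondecreasing and $\Lambda_\ell(y)\ge1+\log^+y$. Hence $k\Lambda_\ell(x/k)\ge\log^+x$. Together with \eqref{eq:x}, this gives the first inequality in
\begin{equation}\label{eq:Psi}
c\log N\le\Psi_N\le CN^{1-m/M}.
\end{equation}
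The second follows by taking $\ell=\lceil N^{m/M}\rceil$ and $k=\lceil x\rceil$.

\subsection{Upper bounds}
\begin{prop}\label{prop:polyup}
We have $p_N\precsim N^{-c}$.
\end{prop}
\begin{proof}
Let $E_j:=\{R_{2^{j+1}}^2\ge2R_{2^j}^2\}$. Exchanging the two halves of $(Z_1,\dots,Z_{2^{j+1}})$ shows that $E_j$ has probability at least $1/2$ given the indicators of all $E_i$ with $i>j$. So, except with probability $CN^{-c}$, at least a quarter of the events $E_j$ with $2^{j+1}\le N$ occur. In that case, for any fixed $\Gamma\ge2$ and large $N$, there are powers of two $n_0<\dots<n_K\le N$ with
\[
K\ge c(\Gamma)\log N,\qquad R_{n_i/2}\ge\Gamma R_{n_{i-1}}\quad(1\le i\le K).
\]
Condition on such a $Z$. Write $W_{n_i}/(\Gamma n_i^{m-1}R_{n_{i-1}})=P_i+Q_i$, where $P_i$ contains the terms with $k\le n_{i-1}$. The $Q_i$ are independent and symmetric. Since $w_{n_i-k}\ge cn_i^{m-1}$ for $k\le n_i/2$, \eqref{eq:anti} gives an $\eps>0$, independent of $\Gamma$, with $\PP(Q_i<-\eps\mid Z)\ge2/5$. Except with probability $e^{-cK}$, we thus have $Q_i<-\eps$ for at least $K/3$ indices. On $\Omega_N$, these indices satisfy $P_i>\eps$.

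The coefficient of $V_k$ in $P_i$ lies between $0$ and $C\Gamma^{-1}e_{ik}$, where $e_{ik}:=Z_k1_{\{k\le n_{i-1}\}}/R_{n_{i-1}}$. Also $\sum_ke_{ik}e_{jk}\le2^{-|i-j|}$. Hence the squared coefficients of $\sum_{i\in I}P_i$ add up to at most $C\Gamma^{-2}|I|$. For $|I|\ge K/3$, Hoeffding's inequality gives
\[
\PP\Big(\sum_{i\in I}P_i>\eps|I|\ \Big|\ Z\Big)\le e^{-c\Gamma^2K}.
\]
For large $\Gamma$, the sum over the at most $2^K$ sets $I$ is at most $e^{-K}$.
\end{proof}

\begin{prop}\label{prop:Psiup}
If $m<M$, then $-\log p_N\succsim\Psi_N$.
\end{prop}
\begin{proof}
Let $N$ be large, $\ell:=\lceil2N/\Psi_N\rceil$ and $q:=N/\ell\in[\Psi_N/3,\Psi_N/2]$. It suffices to prove
\begin{equation}\label{eq:goal}
p_N\le N^Ce^{-cq},
\end{equation}
since a weighted geometric mean with Proposition~\ref{prop:polyup} removes the factor $N^C$. The constants below depend only on the coefficients, so we may rescale the innovations to have $b_\ell=1$.

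By the definition of $\Psi_N$, we have $k\Lambda_\ell(x/k)\ge q$ for all $k\ge1$. The choice $k=\lceil x\rceil$ gives $\theta:=q/(2x)\le1$. Note also that $1/\theta\le x\le\ell^{M-1}$. For $1<y\le x$, the choice $k=\lceil x/y\rceil$ gives $\Lambda_\ell(y)\ge\theta y$, that is,
\begin{equation}\label{eq:tail}
\ell\Fb(y)\le2ye^{-\theta y},\qquad1<y\le x.
\end{equation}
For $\eta\in(0,1]$, let $\tau:=\min\{n:S_n>\eta x\}\wedge(N+1)$. On $\Omega_N$, Lemma~\ref{lem:polya} gives $0\le U_n\le C\eta\ell^{M-1}$ for $n<\tau$. By Lemma~\ref{lem:test},
\begin{equation}\label{eq:window}
|T_{j,L}|\le C\eta(\ell/L)^{M-1}\qquad\text{on }\Omega_N\cap\{(j+2)L<\tau\}.
\end{equation}

\textbf{Step 1: the event $\tau=N+1$.} By \eqref{eq:YZ},
\[
\EE e^{-R_\ell^2}\le\big(1-\tfrac12\EE\min(1,Z_1^2)\big)^\ell\le e^{-1/4},
\]
so $\PP(R_\ell^2\le1/8)\le e^{-1/8}$. By \eqref{eq:anti}, we can fix $\eta$ so small that the inequality in \eqref{eq:window} with $L=\ell$ has probability at most $e^{-1/9}$. The variables $T_{0,\ell},T_{3,\ell},\dots$ are independent. Hence $\PP(\Omega_N,\tau=N+1)\le Ce^{-cq}$.

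To treat $\tau\le N$, we use a large constant $\Gamma$ and a small constant $\theta_0\le1/2$, chosen in this order. Put
\[
y_2:=\frac\Gamma\theta\log\frac2\theta,\qquad
y_1:=\begin{cases}1/\theta,&\theta\le\theta_0,\\ y_2,&\theta>\theta_0.\end{cases}
\]
If $y_2\ge x$, then $q\le2\Gamma\log(2/\theta)\le C\log N$ and \eqref{eq:goal} is trivial. So let $y_2<x$. Call $\xi_k$ small, medium or large according as $|\xi_k|$ lies in $[0,y_1]$, $(y_1,y_2]$ or $(y_2,\infty)$. If $\tau\le N$, one of these classes contributes more than $\eta x/3=\eta q/(6\theta)$ to $S_\tau$.

\textbf{Step 2: large innovations.} Let $\chi_k:=\min(|\xi_k|,x)1_{\{|\xi_k|>y_2\}}$. If the large innovations contribute more than $\eta x/3$, then $\sum_{k\le N}\chi_k>\eta x/3$. For large $\Gamma$, \eqref{eq:tail} gives $\ell\Fb(y)\le e^{-\theta y/2}$ on $[y_2,x]$. Therefore
\[
\EE e^{\theta\chi_1/4}-1\le e^{\theta y_2/4}\Fb(y_2)+\int_{y_2}^x\frac\theta4e^{\theta y/4}\Fb(y)\,dy\le\frac{2e^{-\theta y_2/4}}\ell\le\frac{2^{1-\Gamma/4}}\ell.
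\]
The probability in question is at most $\exp(2^{1-\Gamma/4}q-\eta q/24)\le e^{-cq}$ if $\Gamma$ is large. We fix such a $\Gamma$.

\textbf{Step 3: medium innovations.} These exist only if $\theta\le\theta_0$. Here we use that, on $\Omega_N$, their oscillating effects have to be cancelled. Put
\[
L:=\lfloor\ell\theta^{1/(2M)}\rfloor\ge1,\qquad z:=\theta^{-1/(4M)},\qquad\nu:=\frac{\eta x}{15y_2}.
\]
Then $z^\nu\ge e^{\kappa q}$ with $\kappa:=\eta/(240\Gamma M)$. For $0\le j<N/L$, let $\nu_j$ be the number of $k\in(jL,(j+1)L]$ with $Z_k>1/\theta$. For a suitable constant $C_1$, the inequality in \eqref{eq:window} implies the event $G_j:=\{|T_{j,L}|\le C_1\theta^{-1/2}\}$.

Suppose that $\Omega_N$ occurs and that the medium innovations contribute more than $\eta x/3$. Then at least $5\nu$ of them occur up to time $\tau$. The event $G_j$ holds for all but at most two of the intervals $(jL,(j+1)L]$ meeting $[1,\tau]$. So either some $\nu_j\ge\nu$, or the sum of $\nu_j1_{G_j}$ over some residue class modulo $3$ is at least $\nu$. Within a residue class, the summands are independent.

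By \eqref{eq:YZ}, $\Gb(1/\theta)\le3/(2\ell)$. Since $zL\le\ell$, this gives $\EE z^{\nu_j}\le1+CzL/\ell$. On $\{\nu_j\ge1\}$, \eqref{eq:anti} gives $\PP(G_j\mid Z)\le C\theta^{1/2}$. Hence
\[
\EE z^{\nu_j1_{G_j}}=1+\EE[(z^{\nu_j}-1)1_{G_j}]\le1+C\theta^{1/4}L/\ell.
\]
By Markov's inequality, the probability in question is at most
\[
e^{-\kappa q}\big(CN+3\exp(C\theta_0^{1/4}q)\big).
\]
We fix $\theta_0$ so small that this is at most $CNe^{-\kappa q/2}$.

\textbf{Step 4: small innovations.} The variables $\xi_k1_{\{|\xi_k|\le y_1\}}$, $k\le N$, are centered and bounded by $y_1$. Their variances add up to at most $Ny_1^2\,\EE\min(1,\xi_1^2)=qy_1^2/2$. Since $y_1\le C/\theta$, we have $\eta x/3\ge cqy_1$. By Bernstein's maximal inequality, their partial sums exceed $\eta x/3$ with probability at most $e^{-cq}$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Constructing surviving paths}
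We first lift the process by a short initial string of innovations.

\begin{lemma}\label{lem:start}
Let $N\ge2$, $K\ge1$, $t>0$ and $n_0:=K+p$. Put $U_n^0:=\sum_{k\le\min(n,n_0)}c_{n-k}\xi_k$. With probability at least $(\Fb(t)/N)^{CK}$,
\[
U_n^0\ge c\,t\min(K,n)\,n^{m-1}\qquad\text{for all }1\le n\le N.
\]
\end{lemma}
\begin{proof}
The polynomial $A(z)(1-z)^{-m}(z+\dots+z^K)=\sum h_kz^k$ has degree at most $n_0$, and $|h_k|\le C_1$ with $C_1$ independent of $K$. The inputs $(h_k)$ produce the output
\[
u_n=\sum_{k=1}^{\min(K,n)}\binom{n-k+m-1}{m-1}\ge\max\{1,\ c\min(K,n)n^{m-1}\}.
\]
Take $J\ge t$ from Lemma~\ref{lem:dens}. We require $|\xi_k-Jh_k/(2C_1)|\le\eta J$ for $k\le n_0$, where $\eta:=\eps N^{-M}$ with a small constant $\eps$. Since $\sum_{j<N}|c_j|\le CN^M$, this implies $U_n^0\ge Ju_n/(4C_1)$ for $n\le N$. The probability is at least $(2\eta J\varphi(J))^{n_0}$.
\end{proof}

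To continue the path, we need coordinates for the roots on the unit circle. For $L\ge1$ and $k\in\mathbb Z$, let $v_{L,k}\in\R^d$ be the vector with coordinates
\[
(k/L)^j\cos(k\vartheta)\qquad\text{and, if }0<\vartheta<\pi,\qquad(k/L)^j\sin(k\vartheta).
\]
Here $\vartheta\in[0,\pi]$ runs through the arguments of the roots of modulus one, and $j\ge0$ is smaller than the corresponding multiplicity. As sequences in $k$, these coordinates form a basis of a shift-invariant space $\mathcal V$ that does not depend on $L$. We have $|v_{L,k}|\le C$ for $|k|\le3L$.

As $L\to\infty$, the matrix $L^{-1}\sum_{k=1}^Lv_{L,k}v_{L,k}^T$ tends to a block diagonal matrix whose blocks are positive multiples of Hilbert matrices. So there is an integer $L_*$ with
\begin{equation}\label{eq:gram}
\sum_{k=1}^Lv_{L,k}v_{L,k}^T\ge cL\,\mathrm{Id},\qquad L\ge L_*.
\end{equation}
Expanding $g(n+\cdot)$ in this basis, we deduce that
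\begin{equation}\label{eq:remez}
\max_{n<k\le n+3L}|g(k)|\le C\max_{n<k\le n+L}|g(k)|,\qquad g\in\mathcal V,\ L\ge L_*.
\end{equation}

By partial fractions, there is $\hat c\in\mathcal V$ with $\sum_{n\ge0}|c_n-\hat c_n|<\infty$. The binomial formula gives vectors $\omega_{L,n}\in\R^d$ with
\begin{equation}\label{eq:omega}
\hat c_{n-k}=\langle\omega_{L,n},v_{L,k}\rangle,\qquad|\omega_{L,n}|\le C(|n|+L)^{M-1}.
\end{equation}
The root $1$ contributes to $\hat c$ a polynomial $Q$ of degree exactly $m-1$. The corresponding coordinates of $\omega_{L,n}$ are $(-L)^jQ^{(j)}(n)/j!$. Since $n^{m-1}$ is a linear combination of $Q,Q',\dots,Q^{(m-1)}$, there are vectors $e_L\in\R^d$ with
\begin{equation}\label{eq:e}
|e_L|\le C,\qquad\langle\omega_{L,n},e_L\rangle=n^{m-1}\quad\text{for all }n.
\end{equation}

The next lemma describes how to push the process upwards while keeping its oscillations small.

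\begin{lemma}\label{lem:block}
Let $B_j=(n_{j-1},n_j]$, $1\le j\le D$, be consecutive integer intervals with $L_*\le|B_j|\le|B_{j+1}|\le2|B_j|$. Let $0<\beta_1\le\dots\le\beta_D$ satisfy $\PP(R(B_j)\le\beta_j)\ge1/4$. For $j$ in a set $\mathcal P\subset\{1,\dots,D\}$, let $J_j>0$ and integers $l_j$ with $L_*\le dl_j\le|B_j|$ be given. Put $U_n':=\sum_{k=n_0+1}^nc_{n-k}\xi_k$. With probability at least
\begin{equation}\label{eq:blockprob}
c^D\prod_{j\in\mathcal P}\Big(\PP(J_j<R_{l_j}\le3J_j)\,\min(1,\beta_j/J_j)\Big)^d,
\end{equation}
we have, for all $j$ and all $n\in B_j$,
\begin{equation}\label{eq:block}
U_n'\ge c\sum_{i\in\mathcal P,\,i<j}J_i(n-n_{i-1})^{m-1}-C\beta_j|B_j|^{M-1}-C\max_{i\in\mathcal P,\,i\le j}J_il_i^{M-1}.
\end{equation}
An empty maximum is zero. The constants depend only on the coefficients.
\end{lemma}
For $j\in\mathcal P$ we say that $B_j$ carries a \emph{push} of size $J_j$ and width $l_j$.
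\begin{proof}
For $j\in\mathcal P$, let $B_j'$ consist of the first $dl_j$ points of $B_j$. Otherwise let $B_j':=\emptyset$. Put $B_j'':=B_j\setminus B_j'$. To shorten the notation, write $v_k:=v_{dl_j,k-n_{j-1}}$ for $k\in B_j'$ and $v_k:=v_{|B_j|,k-n_{j-1}}$ for $k\in B_j''$.

\textbf{Step 1: the choice of $Z$.} We require $R(B_j'')\le\beta_j$ for all $j$. For $j\in\mathcal P$ we also require
\begin{equation}\label{eq:Sigma}
R(B_j')\le3\sqrt d\,J_j,\qquad\Sigma_j:=\sum_{k\in B_j'}Z_k^2v_kv_k^T\ge cJ_j^2\,\mathrm{Id}.
\end{equation}
To estimate the probability of \eqref{eq:Sigma}, drop the index $j$. Let $E$ be the event that $B'$ can be split into $d$ sets $I$, each with $J<R(I)\le3J$. This event is invariant under permutations, and $\PP(E)\ge\PP(J<R_l\le3J)^d$. By the Cauchy--Binet formula,
\[
\det\Sigma=\sum_{I\subset B',\,|I|=d}\det\big((v_k)_{k\in I}\big)^2\prod_{k\in I}Z_k^2.
\]
Averaging over all permutations of the $Z_k$ and using the same formula again gives
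\[
\binom{dl}{d}^{-1}\det\Big(\sum_{k\in B'}v_kv_k^T\Big)\sum_{|I|=d}\prod_{k\in I}Z_k^2.
\]
On $E$ the last sum is at least $J^{2d}$. By \eqref{eq:gram}, $\EE[\det\Sigma\mid E]\ge cJ^{2d}$. On the other hand, $\Sigma\le CJ^2\,\mathrm{Id}$ on $E$. Hence, given $E$, we have $\det\Sigma\ge cJ^{2d}$ with probability at least $c$, and then \eqref{eq:Sigma} holds. From now on we condition on a $Z$ satisfying all our requirements.

\textbf{Step 2: the pushes.} For $I=B_j'$ or $I=B_j''$, consider the event
\begin{equation}\label{eq:partial}
\max_n\Big|\sum_{k\in I,\,k\le n}\xi_kv_k\Big|\le C_1R(I).
\end{equation}
By Kolmogorov's inequality, it has probability at least $11/12$ for a suitable $C_1$. We condition on all these events. They are symmetric and convex, so the vectors $\zeta_j':=\sum_{B_j'}\xi_kv_k$ and $\zeta_j'':=\sum_{B_j''}\xi_kv_k$ remain independent, symmetric and log-concave.

A linear form $T$ in the $V_k$ satisfies $\EE T^4\le3(\EE T^2)^2$. By the Cauchy--Schwarz inequality, an event of probability at most $1/12$ carries at most half of $\EE T^2$. For $j\in\mathcal P$, the conditional covariance of $\zeta_j'$ therefore lies between $\Sigma_j/6$ and $\Sigma_j$. By (L2) and \eqref{eq:Sigma}, the density of $\zeta_j'$ is at least $cJ_j^{-d}$ on the centered ball of radius $cJ_j$.

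So, for a small constant $\kappa>0$, the law of $\zeta_j'$ dominates $c\min(1,\beta_j/J_j)^d$ times the uniform law on the ball with center $\kappa J_je_{dl_j}$ and radius $\kappa\min(\beta_j,J_j)$. We require $\zeta_j'$ to lie in this ball. All further requirements will concern only the vectors $\zeta_j',\zeta_j''$. At the price of the factor just found, we may therefore compute as if $\zeta_j'$ were uniform on the ball.

\textbf{Step 3: the oscillations.} Define $g_j\in\mathcal V$ by
\[
g_j(n):=\sum_{k\in B_j}\hat c_{n-k}\xi_k-\kappa J_j(n-n_{j-1})^{m-1},
\]
where $J_j:=0$ for $j\notin\mathcal P$. By \eqref{eq:omega} and \eqref{eq:e}, $g_j$ is a linear function of $\zeta_j''$ and, for $j\in\mathcal P$, of $\zeta_j'-\kappa J_je_{dl_j}$. Thus the $g_j$ are independent, symmetric and log-concave, and
\[
|g_j|\le C\beta_j|B_j|^{M-1}\qquad\text{on }B_j\cup B_{j+1}.
\]
On $\mathcal V$ consider the norms $\|g\|_j:=\max_{B_j}|g|/(\beta_j|B_j|^{M-1})$. Then $\|g_j\|_{j+1}\le C$, and $\|\cdot\|_{j+1}\le C\|\cdot\|_j$ by \eqref{eq:remez}.

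We now use a covering argument familiar from small ball theory, cf.\ \cite{KL}. Put $H_j:=\sum_{i<j}g_i$. If $H_j$ lies in a given unit ball of $\|\cdot\|_j$, then $H_{j+1}$ lies in the concentric ball of radius $C$ for $\|\cdot\|_{j+1}$. As $\dim\mathcal V=d$, this ball is covered by a bounded number of unit balls. Choosing the most likely one at each step, we find deterministic $h_j\in\mathcal V$ with
\[
\PP(\|H_j-h_j\|_j\le1\text{ for all }j)\ge c^D.
\]
By (L1), the same bound holds with all $h_j=0$. The three steps together give the probability \eqref{eq:blockprob}.

It remains to check \eqref{eq:block} on this event. Let $n\in B_j$. Replacing $(c_k)$ by $(\hat c_k)$ changes $U_n'$ by at most $C\max_{n_0<k\le n}Z_k\le C\beta_j+C\max_{i\le j}J_i$. After this replacement, the earlier blocks contribute $H_j(n)+\kappa\sum_{i<j}J_i(n-n_{i-1})^{m-1}$. By \eqref{eq:omega} and \eqref{eq:partial}, $B_j''$ contributes at least $-C\beta_j|B_j|^{M-1}$, and $B_j'$ contributes at least $-CJ_jl_j^{M-1}$ if $n\in B_j'$. If $n\in B_j''$, then $B_j'$ contributes at least $-C\beta_j|B_j|^{M-1}$, by the position of $\zeta_j'$.
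\end{proof}

Pushes of about the size of the typical fluctuations are provided by the following estimate.

\begin{lemma}\label{lem:PZ}
Let $0<\eps\le1$, $\PP(R_l\le\beta)\ge1/4$ and $l\,\EE[Z_1^2;Z_1\le\beta]\ge\eps\beta^2$. There is $J\in[\sqrt\eps\,\beta/4,\,2\beta]$ with $\PP(J<R_l\le3J)\ge c\eps^2$.
\end{lemma}
\begin{proof}
If $Z_k\le\beta$ and the other $l-1$ variables have Euclidean norm at most $\beta$, then $R_l\le2\beta$. Hence $\EE[R_l^2;R_l\le2\beta]\ge\eps\beta^2/4$. It follows that $\PP(\sqrt\eps\,\beta/4<R_l\le2\beta)\ge\eps/32$. This range is covered by at most $C/\eps$ intervals $(J,3J]$ of the stated kind.
\end{proof}

\subsection{Lower bounds}
In both proofs below, $U=U^0+U'$. We apply Lemma~\ref{lem:start} to the innovations up to time $n_0$ and Lemma~\ref{lem:block} to the later ones. The blocks are grouped into consecutive stages $s=0,1,\dots$, and each block of stage $s$ has length
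\[
L_s:=2^sdL_*.
\]
The construction involves a large integer $\Gamma$, on which the constants $c,C$ do not depend. By the \emph{cost} of an event we mean minus the logarithm of its probability.

\begin{prop}\label{prop:polylow}
If $m=M$, then $-\log p_N\precsim\log N$.
\end{prop}
\begin{proof}
Choose $t$ with $\Fb(t)=1/(4N)$ and put $\sigma^2:=\EE[Z_1^2;Z_1\le2t]$. Apply Lemma~\ref{lem:start} with this $t$ and $K=\Gamma$. We use all stages with $L_s\le N$, each consisting of $\Gamma$ blocks. They reach time $N$.

In stage $s$, let the numbers $\beta_j$ equal $\beta(s):=2\max(t,\sigma\sqrt{L_s})$. This is admissible, since
\[
\PP(R_{L_s}>\beta(s))\le N\Gb(2t)+L_s\sigma^2/\beta(s)^2\le3/4.
\]
If $\sigma\sqrt{L_s}\ge t$, every block of stage $s$ carries a push of width $L_s/d$. Its size is given by Lemma~\ref{lem:PZ} with $\beta=\beta(s)$ and $\eps=1/(4d)$, and lies between $c\beta(s)$ and $2\beta(s)$. The total cost is at most $C\Gamma\log N$.

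Let $n\le N$ belong to stage $s$, so that $n\ge cL_s$. The two error terms in \eqref{eq:block} add up to at most $C\beta(s)L_s^{M-1}$. If $s\le1$ or $\beta(s)\le4t$, then $\beta(s)\le Ct$, and hence $U_n^0\ge c\Gamma\beta(s)L_s^{M-1}$. Otherwise stage $s-2$ carries pushes, and these contribute at least $c\Gamma\beta(s)L_s^{M-1}$. For large $\Gamma$, we get $U_n\ge0$ in both cases.
\end{proof}

\begin{prop}\label{prop:Psilow}
If $m<M$, then $-\log p_N\precsim\Psi_N$.
\end{prop}
\begin{proof}
Let $N$ be large and let $(\ell,k)$ attain the minimum $\Psi:=\Psi_N$. Put $b:=b_\ell$ and $x:=\ell^{M-1}N^{1-m}$. Then $k\le\Psi$ and, by \eqref{eq:Psi}, $\ell\ge N/\Psi\ge cN^{m/M}$.

We use all stages with $\eps_s:=L_s/\ell\le1/3$. With $\gamma:=1/(2m)$, stage $s$ consists of $\lceil\Gamma\Psi\eps_s^\gamma\rceil$ blocks. Its duration is at least $\Gamma N\eps_s^{1+\gamma}$, so the last stage reaches time $N$. The total number of blocks is at most $C\Gamma\Psi$. We take all $\beta_j$ equal to $b$. This is admissible because \eqref{eq:YZ} gives
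\begin{equation}\label{eq:quiet}
\PP(R_L\le b)\ge1-L\,\EE\min(1,Z_1^2/b^2)\ge1/2,\qquad L\le\ell/3.
\end{equation}
We shall choose the parameters $K,t$ of Lemma~\ref{lem:start}, the pushes and a number $J\ge b$ such that the total cost is at most $C\Gamma\Psi$ and the following hold:
\begin{enumerate}
\item[(i)] $U_n^0\ge c\Gamma J$ for $n_0<n\le N$;
\item[(ii)] every push in stage $s$ satisfies $J_jl_j^{M-1}\le C(J+bL_s^{M-1})$;
\item[(iii)] for $s\ge2$, the sum of $Kt$ and the sizes of all pushes in stage $s-2$ is at least $c\Gamma xb\,\eps_s^{\gamma+1/2}$.
\end{enumerate}
This is enough. Indeed, let $n\le N$ belong to stage $s$. By (ii), the error terms in \eqref{eq:block} add up to at most $C(J+bL_s^{M-1})$. For $s\le1$, they are outweighed by (i) if $\Gamma$ is large. For $s\ge2$, the whole of stage $s-1$ lies between stage $s-2$ and $n$. By (iii), $U_n^0$ and the pushes together then contribute at least
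\[
c\Gamma xb\,\eps_s^{\gamma+1/2}(N\eps_s^{1+\gamma})^{m-1}=c\Gamma b\,\ell^{M-1}\eps_s^m\ge c\Gamma bL_s^{M-1}.
\]
Combining this with (i) gives $U_n\ge0$ for large $\Gamma$.

\textbf{Case 1: $k\ge x$ and $\ell\Gb(4b)<1/4$.} We use many small pushes and take $J:=b$. By \eqref{eq:YZ}, $\ell\,\EE[Z_1^2;Z_1\le4b]\ge b^2/4$. Every block of stage $s$ carries a push of width $L_s/d$. Its size is given by Lemma~\ref{lem:PZ} with $\beta=4b$ and $\eps=\eps_s/(64d)$, and lies between $cb\sqrt{\eps_s}$ and $8b$. This gives (ii), and also (iii) because $\Psi\ge k\ge x$.

Note that $\Psi^m\ge x(N/\ell)^{m-1}=\ell^{M-m}\ge\ell$, so $\Psi$ grows at least like a power of $N$. The cost of \eqref{eq:blockprob} is therefore at most
\[
C\sum_s\lceil\Gamma\Psi\eps_s^\gamma\rceil\log(1/\eps_s)\le C\Gamma\Psi+C\log^2N\le C\Gamma\Psi.
\]
Take $t:=b/(2\sqrt\ell)$ and $K:=\lceil\Psi/\log N\rceil$. The definition of $b$ gives $1/(2\ell)\le1/(4\ell)+\Fb(t)$, so Lemma~\ref{lem:start} costs at most $C\Psi$. For $n_0<n\le N$ it yields $U_n^0\ge cK^mt\ge cb\sqrt\ell/\log^mN$. This proves (i) for large $N$.

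\textbf{Case 2: $k<x$ or $\ell\Gb(4b)\ge1/4$.} If $k<x$, put $y:=x/k$. Otherwise put $y:=2$; then $\ell\Fb(2b)\ge1/8$ and $\Lambda_\ell(2)<4$. In both situations, with $\Lambda:=\Lambda_\ell(y)$,
\[
1<y\le e^\Lambda,\qquad ky\ge x,\qquad k\Lambda\le4\Psi,\qquad\ell\Fb(yb)=2ye^{-\Lambda}.
\]
Below we choose $J\ge yb$ with $\Gb(J)\ge\Fb(yb)/(2k)$, and take $t:=J/2$ and $K:=\Gamma$. Then (i) holds. Since $\Fb(t)\ge\Gb(J)/2$, Lemma~\ref{lem:start} costs at most $C\Gamma(\Lambda+\log N)\le C\Gamma\Psi$.

Suppose first that there is an integer $i\ge0$ with $2^i\le k$ and
\begin{equation}\label{eq:dyadic}
\PP(2^iyb<Z_1\le2^{i+1}yb)\ge2^{-i-1}\Fb(yb).
\end{equation}
Put $J:=2^iyb$. In stage $s$, let $\lfloor\Gamma k2^{-i}\eps_s^\gamma\rfloor$ of the blocks carry a push of size $J$ and width $l:=\max(L_*,\lfloor L_sb/(dJ)\rfloor)$. Then (ii) holds because $M\ge2$ and $J\ge b$. Condition (iii) holds because
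\[
\Gamma J/2+J\lfloor\Gamma k2^{-i}\eps_{s-2}^\gamma\rfloor\ge\Gamma kyb\,\eps_{s-2}^\gamma.
\]
If one of $Z_1,\dots,Z_l$ lies in $(J,2J]$ and the others have norm at most $b$, then $J<R_l\le3J$. By \eqref{eq:quiet} and \eqref{eq:dyadic},
\[
\PP(J<R_l\le3J)\,\frac bJ\ge\frac l2\,2^{-i-1}\Fb(yb)\,\frac bJ\ge c\,\eps_s8^{-i}e^{-2\Lambda}.
\]
So the pushes cost at most
\[
C\Gamma k2^{-i}\sum_s\eps_s^\gamma\big(\Lambda+i+\log(1/\eps_s)\big)\le C\Gamma k\Lambda\le C\Gamma\Psi.
\]

If there is no such $i$, we sum the reverse of \eqref{eq:dyadic} over all $i$ with $2^i\le k$. Since $\Gb(yb)\ge\Fb(yb)$, this gives $\Gb(kyb)\ge\Fb(yb)/(2k)$. We then put $J:=kyb$ and use no pushes. Condition (iii) holds because $Kt\ge\Gamma xb/2$.
\end{proof}

\section{Explosive roots and a positive limit}\label{sec:pos}
\begin{prop}\label{prop:expl}
Let $r>1$ and $m\ge1$. If $m=M$, then $\lim p_N>0$. If $m<M$, then $-\log p_N\asymp\log N$.
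\end{prop}
\begin{proof}
The sequence $u_n:=n^{m-1}r^n$, $n\ge1$, solves the homogeneous recursion for $n>p$. Apply Lemma~\ref{lem:steer} up to a time $n_0\ge p$, and require $|\xi_k|\le r^{k/2}$ for all $k>n_0$. By (A), $\prod_{k\ge1}(1-\Fb(r^{k/2}))>0$, so the total probability is at least $c^{n_0}$. On this event $U_n\ge0$ for $n\le n_0$, and \eqref{eq:pert} gives
\[
|U_n-\eps u_n|\le Cn^{M-1}r^{n-n_0/2},\qquad n>n_0.
\]
Thus $\Omega_N$ occurs if $r^{n_0/2}\ge C\eps^{-1}N^{M-m}$. This gives $p_N\ge cN^{-C(M-m)}$, which proves both lower bounds on $p_N$.

Now let $m<M$. Put $\sigma_k:=r^{-k}Z_k$ and $L:=\lfloor N/2\rfloor$. On $\Omega_N$, Lemmas~\ref{lem:polya} and~\ref{lem:test} give $|T_{0,L}|\le CN^{m-M}\sum_{k\le N}\sigma_k$. By \eqref{eq:anti},
\[
\PP(\Omega_N\mid Z)\le\frac CN\cdot\frac{\sum_{k\le N}\sigma_k}{\max_{k\le L}\sigma_k}.
\]
Fix $z_0>0$ with $\Gb(z_0)>0$. By (A) and \eqref{eq:YZ}, except with probability $CN^{-c}$, we have $Z_k\le r^{k/2}$ for all $k>\sqrt N$ and $Z_k>z_0$ for some $k\le\sqrt N/2$. In that case the last ratio is at most $\sqrt N+C$. Hence $p_N\precsim N^{-c}$.
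\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $m=0$ follows from Proposition~\ref{prop:m0} and Lemma~\ref{lem:steer}. Let $m\ge1$. For $r<1$ use Proposition~\ref{prop:stable}, and for $r>1$ use Proposition~\ref{prop:expl}. For $r=1$, use Propositions~\ref{prop:polyup} and~\ref{prop:polylow} if $m=M$, and Propositions~\ref{prop:Psiup} and~\ref{prop:Psilow} if $m<M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tri}]
Part 1 follows from $\Phi_N,\Psi_N\succsim\log N$. For part 2, note that $\Psi_N=o(N)$. Moreover, $\Phi_N\asymp N$ if and only if $\Fb(e^\ell)\le e^{-c\ell}$ for all $\ell$, which is equivalent to the existence of a moment of positive order.

For part 3, we have $\Phi_N\le-\log\Fb(e^N)$. Together with the distinction between $\ell\le\sqrt N$ and $\ell>\sqrt N$, this shows that $\Phi_N/\log N\to\infty$ if and only if $\Fb(e^\ell)$ decays faster than every power of $\ell$. This is condition (b). It remains to show that $\Psi_N/\log N\to\infty$ if and only if all moments of $Y_1$ are finite.

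Let all moments be finite, and suppose that $\Psi_N\le C\log N$ along a subsequence. The minimizers then satisfy $\ell\ge cN/\log N$ and $k\le C\log N$, so $x/k>1$ eventually. Since $b_\ell^2/\ell=2\EE\min(b_\ell^2,Y_1^2)\ge c$, we get $\Psi_N\ge-\log(\ell\Fb(c\sqrt\ell))$. The right-hand side is of larger order than $\log N$, a contradiction.

Conversely, let $\Psi_N/\log N\to\infty$. The choice $\ell=N$, $k=1$ shows that $\Fb(N^{M-m}b_N)$ decays faster than every power of $N$. Hence, for large $N$,
\[
\EE\min\big(1,Y_1^2/(N^{M+1}b_N)^2\big)\le\Fb(N^{M-m}b_N)+N^{-4}\le1/(2N^2),
\]
that is, $b_{N^2}\le N^{M+1}b_N$. Iteration and monotonicity give $b_N\precsim N^C$. Therefore $\Fb$ decays faster than every power.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
The general bounds are \eqref{eq:Psi}. If $-\log\Fb(t)\asymp\log t$, then $b_N\precsim N^C$, and the choice $\ell=N$, $k=1$ gives $\Psi_N\precsim\log N$.

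In the other two cases $b_\ell\asymp\sqrt\ell$, and only $\ell\ge cN^{m/M}$ matter. By \eqref{eq:x}, the pairs $(\ell,k)$ with $k\ge x$ have value at least $N^{1-m/M}$. Suppose that $-\log\Fb(t)\succsim t^\beta$ with $\beta\le\beta_*<1$. Then $\Lambda_\ell(y)\ge c(y\sqrt\ell)^\beta$ for $y>1$ and large $\ell$. So the pairs with $k<x$ have value at least
\[
c\big(N/\ell+(\ell^{M-1/2}N^{1-m})^\beta\big)\ge cN^{\kappa(\beta)},\qquad\kappa(\beta):=\frac{\beta(2M-2m+1)}{2+\beta(2M-1)}.
\]
The function $\kappa$ is increasing and $\kappa(\beta_*)=1-m/M$. Together with \eqref{eq:Psi}, this proves the first case and the lower bound in the second. In the second case, the choice $k=1$, $\ell=\lceil N^{1-\kappa(\beta)}\rceil$ gives the matching upper bound.
\end{proof}

\end{document}
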